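# A Short Proof of the Synchronization Theorem for LDGM-based Quantization with Decimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantizers built on low-density generator-matrix (LDGM) codes fix their bits one at a time, using belief propagation (BP) marginals in place of exact ones. Wang, He and Jiang proved that the mean-square error of this replacement vanishes when the upper and lower density evolution (DE) limits agree throughout decimation and are zero at its start. Their proof develops a calculus of symmetric message densities, once for binary and again for non-binary alphabets, and uses a second DE recursion for the scrambling bits. We give a short proof that needs neither. After a change of variables the scrambling sequence is a channel output, and both kinds of decimation step are controlled by one entropy identity and Pinsker's inequality. All alphabets of size $2^K$ are treated at once.

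## I. Introduction

LDGM codes are attractive for lossy compression because message passing, combined with decimation, encodes them at distortions close to the theoretical limit [2]–[5]. Decimation is also the main obstacle to their analysis, since each decision changes the problem faced by the next. A common approach is to study an ideal encoder that decimates with exact marginals, and to ask whether BP could have computed those marginals. This was done with the cavity method for constraint satisfaction problems in [6], and it underlies the design of degree distributions in [5].

Wang, He and Jiang [1] gave a rigorous answer for LDGM quantization. Their ideal encoder first draws a scrambling sequence $\mathbf a$ and then the information bits $\mathbf b$. A practical encoder can stay synchronized with it if each scrambling bit is nearly unbiased and each marginal of an information bit is nearly equal to its BP estimate. Their main theorem [1, Theorem 20 and Sec. V-C] derives both properties from two conditions on DE. The proof shows that symmetry and physical degradation of densities survive each operation involved, and passes through the MAP EXIT curves and their monotonicity. The scrambling bits receive their own DE recursion, which is related to the first by information-combining bounds. For non-binary alphabets the theory of densities is rebuilt over abelian groups, with dithers to preserve symmetry.

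In this paper the same theorem is obtained from two observations.

1. If the ideal encoder is described by its information bits and its *codeword*, rather than its scrambling sequence, these variables are independent. The exterior of a neighborhood can then be revealed at no cost beyond revealing its boundary. Every comparison we need says only that one random variable is a function of another.
2. Once that exterior is revealed, a scrambling bit equals an adjacent information bit plus a known quantity. It therefore needs no analysis of its own.

Several ingredients are borrowed. Placing the exact marginal between two tree estimates, and bounding a mean-square error by an entropy difference, are the methods of Méasson, Montanari, Richardson and Urbanke [7, Sec. X], which [1] also follows. Huang, Li and Montanari [8] recently compared free and revealed boundaries in the sequential sampling of pairwise Gibbs measures, where there is no scrambling sequence. The first observation rearranges the joint law in [1, Proposition 3]. It is close to the treatment of frozen bits by Korada and Urbanke [9], and of syndromes as observations by Montanari [10]. Our contribution is the shorter route through these ideas, in particular the second observation. No result of [1] is assumed.

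Section II recalls the quantizer and the synchronization conditions. Section III makes the change of variables and expresses DE through entropies on a tree. Section IV proves the theorem, and Section V concludes. The appendix proves the standard fact that the factor graph is locally a tree.

*Notational conventions:* $\oplus$ is addition modulo 2. Entropies are in bits, and $H_2$ is the binary entropy function. A vector $\mathbf x\in\mathbb Z_2^{nK}$ is divided into $n$ consecutive *blocks* $\mathbf x_{[j]}\in\mathbb Z_2^K$. The index $i$ refers to information bits, $j$ to blocks, and $s$ to single columns of the generator matrix.

## II. The LDGM Quantizer

### A. Code Construction

Let the source symbols $y_1,\dots,y_n$ be i.i.d., let the reconstruction alphabet have size $2^K$, and let $\rho(u,y)$ be the distortion measure. Given a binary $n_b\times nK$ matrix $\mathbf G$ and a scrambling sequence $\mathbf a$, the information bits $\mathbf b$ select the codeword

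$$\mathbf c=\mathbf b\mathbf G\oplus\mathbf a .$$

The $j$-th reconstructed symbol is $\phi_j(\mathbf c_{[j]})$. In the binary case $\phi_j$ is the identity, and otherwise the $\phi_j$ are independently dithered copies of a fixed bijection. For a parameter $t>0$, the *prior* of block $j$ is the probability mass function (pmf)

$$\lambda_j(\mathbf x)\propto e^{-t\rho(\phi_j(\mathbf x),\,y_j)},\qquad \mathbf x\in\mathbb Z_2^K .$$

The proof uses only that $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_n)$ consists of i.i.d. random pmfs independent of $\mathbf G$. Zero entries are allowed, so erasure quantization with $t=\infty$ is included.

Each row of $\mathbf G$ has weight $d_b\ge2$. The $K$ columns of a block have a common weight $d\ge1$, its *check-degree*. As $n\to\infty$, the rate $n_b/n$ tends to $R>0$ and the fraction of blocks with check-degree $d$ tends to $w_d$, where

$$v_d\triangleq \frac{Kdw_d}{Rd_b},\qquad \sum_d w_d=\sum_d v_d=1 .$$

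The matrix is uniformly distributed subject to these weights. Its factor graph has a node for each information bit, a node for each block, and an edge for each 1 in $\mathbf G$, labeled by its column.

### B. The Synchronization Conditions

Given $\mathbf G$ and $\boldsymbol\lambda$, the ideal encoder, called the *true probabilistic quantizer* (TPQ) in [1], samples from

$$q(\mathbf b,\mathbf a)\propto\prod_{j=1}^n\lambda_j\big((\mathbf b\mathbf G\oplus\mathbf a)_{[j]}\big). \tag{1}$$

It draws $a_1,\dots,a_{nK}$ in the *a-steps* and then $b_1,\dots,b_{n_b}$ in the *b-steps*. The histories preceding these steps are

$$A_s\triangleq(\boldsymbol\lambda,a_1,\dots,a_{s-1}),\qquad B_i\triangleq(\boldsymbol\lambda,\mathbf a,b_1,\dots,b_{i-1}),$$

and the exact marginals are

$$\nu^a_s\triangleq\Pr[a_s=0\mid\mathbf G,A_s],\qquad \nu^b_i\triangleq\Pr[b_i=0\mid\mathbf G,B_i].$$

A practical encoder must choose $\mathbf a$ before seeing the source, so it replaces $\nu^a_s$ by $1/2$. It replaces $\nu^b_i$ by $\hat\nu_{i,l}$, the result of $l$ sum-product iterations with the factors in (1). In these iterations $\mathbf a$ is fixed, the bits $b_1,\dots,b_{i-1}$ have sure priors, and all messages leaving the bits are initially uniform. In [1] a block is drawn as $K$ check nodes and a mapping node. Composing their updates gives the sum-product update of the block, so the algorithm is the same.

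As in [1], expectations are taken over $\mathbf G$, the priors and the TPQ output. BP is then almost surely well defined, since by induction every message gives positive mass to the true value of its bit.

**Definition 1.** The synchronization conditions are *asymptotically satisfied* if

$$\lim_{l\to\infty}\limsup_{n\to\infty}\mathrm E\big[(\hat\nu_{i,l}-\nu^b_i)^2\big]=0 \tag{2}$$

for every sequence $i=i(n)$ such that $i/n_b$ converges, and

$$\lim_{n\to\infty}\mathrm E\big[(\nu^a_s-\tfrac12)^2\big]=0 \tag{3}$$

for every sequence $s=s(n)$.

This contains the definition in [1, Proposition 18], which requires (2) only at continuity points of the lower DE limit and (3) only when $s/n$ converges.

## III. Density Evolution

### A. The Scrambling Sequence as a Channel Output

**Proposition 1.** *Under the TPQ, the matrix $\mathbf G$, the bits $b_i$ and the pairs $(\lambda_j,\mathbf c_{[j]})$ are mutually independent. Each $b_i$ is uniform, and given $\lambda_j$, the block $\mathbf c_{[j]}$ has pmf $\lambda_j$.*

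*Proof:* For fixed $\mathbf G$, the map $(\mathbf b,\mathbf a)\mapsto(\mathbf b,\mathbf c)$ is a bijection. It turns (1) into $2^{-n_b}\prod_j\lambda_j(\mathbf c_{[j]})$. ∎

We may thus regard

$$z_j\triangleq(\lambda_j,\mathbf a_{[j]}),\qquad \mathbf a_{[j]}=(\mathbf b\mathbf G)_{[j]}\oplus\mathbf c_{[j]}, \tag{4}$$

as the output of a memoryless channel with input $(\mathbf b\mathbf G)_{[j]}$ and additive noise $\mathbf c_{[j]}$. Its likelihood is exactly the $j$-th factor used by BP.

### B. The DE Results as Entropies on a Tree

**Definition 2.** For $l\ge1$ and $\theta\in[0,1]$, the random tree $T_l(\theta)$ is generated by the following independent choices.

- The root is a bit $o$ of generation 0 with $d_b$ child blocks. Each bit of generations $1,\dots,l-1$ has $d_b-1$ child blocks.
- A block has check-degree $d$ with probability $v_d$. Its parent is attached to a uniformly chosen column, and its other $Kd-1$ edges lead to new bits of the next generation.
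- Each bit of generations $1,\dots,l-1$ is *marked* (decimated) with probability $\theta$.

The bits of generation $l$ form the *boundary*. Deleting the first branch at the root of $T_l(0)$ gives the tree $T'_l$.

On a fixed marked tree $\tau$, draw the bits and pairs as in Proposition 1 and form the outputs (4). Let $F$ consist of all these outputs and the values of the marked bits. Let $F^+$ consist of $F$ and the values of the boundary bits. Put

$$h(\tau)\triangleq H(b_o\mid F),\qquad h^+(\tau)\triangleq H(b_o\mid F^+).$$

DE computes the distribution of the BP output $\nu$ at the root of $T_l(\theta)$ and reports the mutual information $1-\mathrm E[H_2(\nu)]$. The *lower* version starts from uniform messages at the boundary, and the *upper* version from the true boundary values. The sum-product algorithm is exact on trees [11], so the two outputs are $\Pr[b_o=0\mid F]$ and $\Pr[b_o=0\mid F^+]$. The DE results are therefore

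$$\underline I_l(\theta)=1-\mathrm E\big[h(T_l(\theta))\big],\qquad \overline I_l(\theta)=1-\mathrm E\big[h^+(T_l(\theta))\big]. \tag{5}$$

Their limits as $l\to\infty$, which exist by Remark 2, are denoted by $\underline I(\theta)$ and $\overline I(\theta)$.

*Remark 1.* These are the quantities $\underline I_{b,\mathrm{ext}}$ and $\overline I_{b,\mathrm{ext}}$ of [1], with $\theta=I_b$. For non-binary codes, DE is specified there by this same tree computation. For $K=1$ it is written as

$$\boldsymbol\mu^{cb}_{r}=\boldsymbol\lambda^{u}\oplus\sum_d v_d\,(\boldsymbol\mu^{bc}_{r-1})^{\oplus(d-1)},\qquad \boldsymbol\mu^{bc}_{r}=\mathsf E_\theta\odot(\boldsymbol\mu^{cb}_{r})^{\odot(d_b-1)},$$

with $\boldsymbol\mu^{bc}_0=\mathsf E_0$ or $\mathsf E_1$ and output $(\boldsymbol\mu^{cb}_l)^{\odot d_b}$. Here a density is the law of a message given its bit, and $\oplus$ and $\odot$ are the check-node and variable-node operations. The density $\mathsf E_\theta$ is that of a message which is sure with probability $\theta$ and uniform otherwise, and $\boldsymbol\lambda^u$ is the law of $\lambda_j$ given $c_j$.

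This is the tree recursion, provided that the channel message $\lambda_j(\cdot\oplus a_j)$ about $x=(\mathbf b\mathbf G)_j$ has density $\boldsymbol\lambda^u$. In the symmetric problems of [1], the pair $(c_j,\lambda_j)$ has the same law as $(c_j\oplus1,\lambda_j(\cdot\oplus1))$. Hence $c_j$ is uniform and independent of $\lambda_j(\cdot\oplus c_j)$. For fixed $x$, the message $\lambda_j(\cdot\oplus c_j\oplus x)$ thus has the law of $\lambda_j$ given $c_j=x$, as required. Symmetry serves only to match the two notations and is not used again.

### C. Neighborhoods in the Factor Graph

Fix $l$. We attach a neighborhood to each step.

- **For b-step $i$,** follow all edges of bit $i$, then all other edges of the blocks reached, and so on, stopping at the bits of generation $l$. Mark the bits of generations $1,\dots,l-1$ whose index is less than $i$. The neighborhood is *good* if no node is reached twice.
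- **For a-step $s$,** choose an edge $e$ of column $s$ at random, and regard this choice as part of $\mathbf G$. Let $i$ be its bit and $j_0$ its block. Explore from $i$ in the same way, but without following $e$, and mark nothing. The neighborhood is *good* if no node is reached twice and $j_0$ is not reached.

**Proposition 2.** *Both neighborhoods are good with probability tending to 1. If $i/n_b\to\theta$, the neighborhood of b-step $i$ converges in total variation to $T_l(\theta)$. For any $s=s(n)$, that of a-step $s$ converges in total variation to $T'_l$.*

*Proof:* See the Appendix. ∎

## IV. Asymptotic Analysis of the Synchronization Conditions

In Sections IV-A to IV-C we fix a step and a matrix $\mathbf G$ for which its neighborhood is a good tree $\tau$, rooted at bit $i$. All probabilities and entropies are conditional on $\mathbf G$.

### A. Two Basic Facts

**Proposition 3.** *If $x$ is a random bit and $U$ is a function of $V$, then*

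$$\mathrm E\Big[\big(\Pr[x=0\mid V]-\Pr[x=0\mid U]\big)^2\Big]\le\frac{\ln2}{2}\big(H(x\mid U)-H(x\mid V)\big).$$

*Proof:* Call the two conditional probabilities $p$ and $p'$. Since $\mathrm E[p\mid U]=p'$, the entropy difference is the expectation of

$$p\log_2\frac{p}{p'}+(1-p)\log_2\frac{1-p}{1-p'} .$$

By Pinsker's inequality [12, Lemma 11.6.1], this is at least $\frac{2}{\ln 2}(p-p')^2$. ∎

Let $S$ be the set of non-boundary bits of $\tau$, and $J$ its set of blocks. Define $F$ and $F^+$ on $\tau$ as before, and define the *exterior*

$$X\triangleq\Big((b_{i'})_{i'\notin S},\ (\lambda_j,\mathbf c_{[j]})_{j\notin J}\Big).$$

**Proposition 4.** *We have $H(b_i\mid F)=h(\tau)$ and $H(b_i\mid F,X)=h^+(\tau)$.*

*Proof:* Every edge at a block of $J$ belongs to $\tau$. Thus $b_i$ and $F^+$ are formed from the bits and pairs of $\tau$ exactly as in Section III-B, and by Proposition 1 they have the same joint law as there. The exterior consists of the boundary bits together with variables independent of all the bits and pairs of $\tau$. Conditioning on $(F,X)$ is therefore the same as conditioning on $F^+$. ∎

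### B. Synchronization at b-steps

Every edge at $S$ leads into $J$. By (4), each output $z_j$ with $j\notin J$ is therefore a function of $X$. Each decimated bit is either marked or outside $S$. Consequently,

$$F\text{ is a function of }B_i,\qquad B_i\text{ is a function of }(F,X).$$

The $l$ BP iterations involve only the tree $\tau$, so $\hat\nu_{i,l}=\Pr[b_i=0\mid F]$. Propositions 3 and 4 now give

$$\mathrm E\big[(\hat\nu_{i,l}-\nu^b_i)^2\mid\mathbf G\big]\le\frac{\ln2}{2}\big(H(b_i\mid F)-H(b_i\mid B_i)\big)\le\frac{\ln2}{2}\big(h(\tau)-h^+(\tau)\big). \tag{6}$$

### C. Synchronization at a-steps

Here the only edge from $S$ to a block outside $J$ is $e$, which joins bit $i$ to column $s$. By (4), every scrambling bit other than $a_s$ is a function of $(F,X)$, and hence so is $A_s$. Column $s$ itself gives

$$a_s\oplus b_i=c_s\oplus\bigoplus_{i'\ne i:\ G_{i's}=1}b_{i'} .$$

The right-hand side is a function of $X$, because $j_0\notin J$ and none of these $i'$ lies in $S$. It follows that

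$$H(a_s\mid A_s)\ \ge\ H(a_s\mid F,X)\ =\ H(b_i\mid F,X)\ =\ h^+(\tau).$$

Moreover $a_s$ is uniform, since $b_i$ is uniform and independent of $X$. Proposition 3 with constant $U$ yields

$$\mathrm E\big[(\nu^a_s-\tfrac12)^2\mid\mathbf G\big]\le\frac{\ln2}{2}\big(1-h^+(\tau)\big). \tag{7}$$

### D. The Synchronization Theorem

**Theorem 5.** *Let $K\ge1$ and $l\ge1$. If $i/n_b\to\theta$ and $s=s(n)$ is arbitrary, then*

$$\limsup_{n\to\infty}\mathrm E\big[(\hat\nu_{i,l}-\nu^b_i)^2\big]\le\frac{\ln2}{2}\big(\overline I_l(\theta)-\underline I_l(\theta)\big), \tag{8}$$

$$\limsup_{n\to\infty}\mathrm E\big[(\nu^a_s-\tfrac12)^2\big]\le\frac{\ln2}{2}\,\overline I_l(0). \tag{9}$$

*In particular, the synchronization conditions are asymptotically satisfied whenever*

$$\overline I(0)=0\qquad\text{and}\qquad\underline I(\theta)=\overline I(\theta)\ \text{ for all }\theta\in[0,1]. \tag{10}$$

*Proof:* Average (6) and (7) over $\mathbf G$, bounding the squared error by 1 when the neighborhood is not good. Since $h$ and $h^+$ take values in $[0,1]$, Proposition 2 lets us replace $\tau$ in the limit by $T_l(\theta)$ in (6) and by $T'_l$ in (7). By (5), the first replacement gives (8).

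Restoring the deleted branch of $T'_l$ only adds observations, so

$$\mathrm E\big[h^+(T'_l)\big]\ge\mathrm E\big[h^+(T_l(0))\big]=1-\overline I_l(0).$$

This gives (9). Under (10), letting $l\to\infty$ in (8) and (9) gives (2) and (3). ∎

The last assertion of Theorem 5 is [1, Theorem 20] for binary codes, and its extension in [1, Sec. V-C] for $2^K$-ary codes.

*Remark 2.* The limits in (10) exist by monotonicity. View $T_l(\theta)$ as a truncation of $T_{l+1}(\theta)$. The larger tree's $F$ contains the smaller tree's $F$, while its $F^+$ is a function of the smaller tree's $(F,X)$. As in Proposition 4, it follows that $\underline I_l$ is nondecreasing and $\overline I_l$ is nonincreasing in $l$.

*Remark 3.* Under (10), the convergence is uniform over the steps. Averaging $h$ or $h^+$ over the marks of a fixed tree gives a polynomial in $\theta$ with values in $[0,1]$, so $\underline I_l$ and $\overline I_l$ are continuous by dominated convergence. Dini's theorem then gives $\max_\theta(\overline I_l(\theta)-\underline I_l(\theta))\to0$. Applying (8) to the worst index $i(n)$, along subsequences on which $i/n_b$ converges, shows that (2) holds with $\max_i$ before the expectation. The same is true of (3) with $\max_s$, since $s(n)$ is arbitrary.

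## V. Conclusion and Future Work

With the codeword taken as the channel noise, the synchronization theorem of [1] reduces to the entropy identity of Proposition 4, applied once at each kind of step. The argument needs no theory of symmetric densities or degradation, no MAP EXIT curves and no DE for the scrambling bits. The size of the alphabet plays no role in it.

Like the theorem of [1], Theorem 5 assumes that all earlier steps followed the TPQ and that BP is restarted at each step. It does not bound the distortion of an encoder that acts on its own BP estimates throughout. That would require control over how early errors affect later marginals, which we leave for future work.

## Appendix: Proof of Proposition 2

We use the switching method of McKay [13], which allows unbounded check-degrees.

Condition on the check-degree of every block. Give each row and each column as many *sockets* as its weight, so that there are $N=n_bd_b$ sockets on either side. Call a matching between the two sides *admissible* if it joins no row to the same column twice. Every matrix arises from the same number of admissible matchings, so a uniform admissible matching generates $\mathbf G$. In a-step $s$, take $e$ to be the edge at the first socket of column $s$.

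Let $v_d^{(n)}$ be the fraction of column sockets in blocks of check-degree $d$, so that $v_d^{(n)}\to v_d$. Let $\Delta$ be the largest column weight. For each fixed $D$,

$$\frac{\Delta}{N}\le \frac DN+1-\sum_{d\le D}v_d^{(n)}\longrightarrow\sum_{d>D}v_d ,$$

and hence $\Delta=o(N)$.

Explore the neighborhood by exposing one matched pair at a time. Suppose that $m$ pairs have been exposed. Let $\alpha$ be the next socket, and let $\beta$ be any unexposed socket on the other side. In an admissible matching that contains the exposed pairs and $\alpha\beta$, choose another unexposed pair $\alpha'\beta'$, with $\alpha'$ on the side of $\alpha$. Replace these two pairs by $\alpha\beta'$ and $\alpha'\beta$.

The result is admissible unless the row and column owning $\alpha$ and $\beta'$, or those owning $\alpha'$ and $\beta$, were already adjacent. Each exception excludes at most $d_b\Delta$ pairs, and $\alpha\beta$ is among those counted. So at least $N-m-2d_b\Delta$ switchings are available. The new matching determines the old matching and the switching, since $\beta'$ and $\alpha'$ are the new partners of $\alpha$ and $\beta$. Therefore

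$$\Pr[\alpha\text{ is matched to }\beta\mid\text{exposed pairs}]\le\frac1{N-m-2d_b\Delta}.$$

For bounded $m$ this is $(1+o(1))/N$, uniformly in $\beta$ and in the exposed pairs. The partner of $\alpha$ is thus within $o(1)$ in total variation of a uniform socket on the other side. Any bounded number of exposures can consequently be coupled to independent uniform choices of sockets, with failure probability $o(1)$.

These uniform choices have the following properties.

- A bit or block owns $o(N)$ sockets. The probability of hitting a node already met, or the block $j_0$ during the exploration from $i$, is therefore $o(1)$.
- A uniform column socket lies in a block of check-degree $d$ with probability $v_d^{(n)}\to v_d$, and in a uniformly distributed column of that block.
- In b-step $i$, a uniform row socket belongs to a bit of index less than $i$ with probability $(i-1)/n_b\to\theta$.

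These are the rules of Definition 2. Hence, for each finite marked tree $\tau$, the probability that the neighborhood is good and isomorphic to $\tau$ converges to the probability of $\tau$ under $T_l(\theta)$ or $T'_l$, respectively. The limiting trees are almost surely finite, so these limits sum to 1. It follows that the neighborhood is good with probability tending to 1, and that the convergence holds in total variation. ∎
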